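\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{conjA}[thmA]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\acts}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Fix}{Fix}
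\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Rigidity of warped cones and origami expanders]{Rigidity of warped cones and the classification of origami expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover a group action on a closed manifold from the large-scale geometry of its warped cone. The action need not be isometric or free, and the admissible groups include all non-amenable virtually free groups. As the main application, we classify the origami expanders of genus $g>1$ up to quasi-isometry: two of them are equivalent exactly when the actions are affinely conjugate modulo finite normal subgroups. This solves a problem of Arzhantseva, Kielak, de Laat and Sawicki. We also classify the Margulis expanders attached to subgroups of $\GL_2(\Z)$, and the expanders attached to free groups of rotations of the sphere.
\end{abstract}

\maketitle

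\section{Introduction}

Quasi-isometric rigidity asks how much of an algebraic or dynamical object can be read off from the large-scale geometry of a space built from it. For expanders made of finite quotients of a group, strong answers are known \cite{KV,DK}. The oldest explicit expanders, those of Margulis \cite{Mar} and of Gabber and Galil \cite{GG}, are built differently. They come from an action on the torus, through the following construction of Roe \cite{Roe}.

\begin{defn}[Warped cone]
Let a group $G$ with a finite symmetric generating set $S$ act on a compact metric space $(M,d)$. For $t\geqslant1$, let $d^G_t$ be the largest metric on $M$ with
\[
d^G_t(x,x')\leqslant t\,d(x,x')\quad\text{and}\quad d^G_t(x,sx)\leqslant 1\quad (s\in S).
\]
The spaces $M_t=(M,d^G_t)$ are the \emph{levels} of the \emph{warped cone} $\cO_GM$.
\end{defn}

For a volume-preserving Lipschitz action with spectral gap on a closed manifold, the levels are uniformly quasi-isometric to an expander \cite{Vig}. Arzhantseva, Kielak, de Laat and Sawicki \cite{AKLS} found affine actions with spectral gap on all origami surfaces, and called the resulting graphs \emph{origami expanders}. They distinguished these from several older families, and raised the problem of distinguishing them from one another. The obstacle they identified is that the main known invariant, the discrete fundamental group, vanishes for their basic examples. They separated certain maps from origami expanders to the Margulis expander, but left the problem for the expanders themselves open.

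In this article we solve the problem, for all translation surfaces. Throughout, $(t_n)$ and $(s_n)$ are arbitrary sequences tending to infinity, so our results allow subsequences and reindexing. We write $t_n\asymp s_n$ if the ratios are bounded away from $0$ and $\infty$. We denote by $E(G)$ the largest finite normal subgroup of $G$, which exists for all groups in our theorems.

\begin{thmA}\label{thmA}
Let $\Sigma$ and $\Sigma'$ be closed translation surfaces. Let $G$ and $H$ be finitely generated non-amenable groups of affine homeomorphisms of $\Sigma$ and $\Sigma'$, each containing only finitely many translations. The following are equivalent:
\begin{enumerate}[(i)]
\item the levels $\Sigma_{t_n}$ of $\cO_G\Sigma$ and $\Sigma'_{s_n}$ of $\cO_H\Sigma'$ are uniformly quasi-isometric;
\item $t_n\asymp s_n$, and some affine homeomorphism $\Sigma/E(G)\to\Sigma'/E(H)$ conjugates $G/E(G)$ onto $H/E(H)$.
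\end{enumerate}
\end{thmA}

The condition on translations is automatic in genus $g>1$. Here $E(G)$ consists of the elements with derivative $\pm I$, and it is trivial if $G$ is torsion-free.

Consider the matrices
\[
a_k=\begin{pmatrix}1&k\\0&1\end{pmatrix},\qquad b_k=\begin{pmatrix}1&0\\k&1\end{pmatrix}.
\]
If $k\geqslant 2$ is a multiple of the orders of the two gluing permutations of an origami $\Sigma$, then the multi-twists with derivatives $a_k$ and $b_k$ generate a free group $G_k(\Sigma)$. These are the actions studied in \cite{AKLS}.

\begin{corA}\label{corB}
If the expanders given by $G_k(\Sigma)$ and $G_{k'}(\Sigma')$ have uniformly quasi-isometric subsequences, then $k=k'$ and an affine homeomorphism $\Sigma\to\Sigma'$ conjugates one group onto the other. In particular, such an expander determines the genus of its surface.
\end{corA}

For a finitely generated group $\Gamma\leqslant\GL_2(\Z)$, let $\mathcal M_n(\Gamma)$ be the Schreier graph of $\Gamma\ltimes\Z^2$ acting on $(\Z/n\Z)^2$, for a fixed finite generating set.

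\begin{corA}\label{corC}
Let $\Gamma,\Gamma'\leqslant\GL_2(\Z)$ be finitely generated and non-amenable. The sequences $(\mathcal M_n(\Gamma))_n$ and $(\mathcal M_n(\Gamma'))_n$ have uniformly quasi-isometric subsequences if and only if $\Gamma$ and $\Gamma'$ are conjugate in $\GL_2(\Z)$.
\end{corA}

For example, the original Margulis expander corresponds to $\SL_2(\Z)$, and its textbook version \cite[Section~8]{HLW} corresponds to $\langle a_2,b_2\rangle$. They are therefore not quasi-isometric.

\smallskip

Theorem~\ref{thmA} rests on a rigidity phenomenon that needs no affine structure and holds in every dimension. A \emph{model} of a group is a contractible, locally finite simplicial complex on which the group acts properly and cocompactly. We write $H^*_c$ for cohomology with compact supports and coefficients in $\Z/2\Z$.

\begin{defn}[Pinned group]
A group with a model $K$ is \emph{pinned} if some finite subset of $H^*_c(K)$ has finite pointwise stabiliser.
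\end{defn}

Non-amenable finitely generated virtually free groups are pinned. So are finite-index subgroups of $\GL_m(\Z)$ and direct products of pinned groups; see Proposition~\ref{examples}.

\begin{defn}[Admissible action]
An action $G\acts M$ is \emph{admissible} if $G$ has a model, $M$ is bi-Lipschitz homeomorphic to a closed connected Riemannian manifold of positive dimension, $G$ acts by bi-Lipschitz homeomorphisms, and the fixed set $\Fix(g)$ has measure zero for all $g\ne1$. The action has \emph{small fixed sets} if these sets have Hausdorff measure zero in dimension $\dim M-1$.
\end{defn}

\begin{thmA}\label{thmD}
Let $G\acts M$ and $H\acts N$ be admissible actions with small fixed sets. Assume that $G$ is pinned, and that either $H$ is pinned or $\dim M\leqslant\dim N$. Then $M_{t_n}$ and $N_{s_n}$ are uniformly quasi-isometric if and only if $t_n\asymp s_n$ and some bi-Lipschitz homeomorphism $M/E(G)\to N/E(H)$ conjugates $G/E(G)$ onto $H/E(H)$.
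\end{thmA}

This applies, for instance, to free groups of diffeomorphisms of a closed surface whose non-trivial elements have finitely many fixed points. It thus covers the expanders that come from free groups of rotations with spectral gap, such as those of \cite{BG}.

\begin{corA}\label{corE}
Let $G,H\leqslant\SO(3)$ be finitely generated dense free subgroups. The warped cones $\cO_G\mathbb S^2$ and $\cO_H\mathbb S^2$ have uniformly quasi-isometric sequences of levels if and only if $G$ and $H$ are conjugate in $\SO(3)$.
\end{corA}

Theorem~\ref{thmD} fails without the assumption on fixed sets; see Example~\ref{flip}. This is why Theorem~\ref{thmA} needs a further argument, as a multi-twist fixes curves. What survives in general is the following result, from which we deduce both theorems.

\begin{thmA}\label{thmF}
Let $G\acts M$ and $H\acts N$ be admissible actions. Assume that $G$ is pinned, and that either $H$ is pinned or $\dim M\leqslant\dim N$. If $M_{t_n}$ and $N_{s_n}$ are uniformly quasi-isometric, then $\dim M=\dim N$, $t_n\asymp s_n$, and $H$ is pinned and quasi-isometric to $G$. Moreover, there are invariant subsets $M_0\subseteq M$ and $N_0\subseteq N$ of full measure and a locally bi-Lipschitz map $M_0\to N_0/E(H)$ that induces a bijection $M_0/G\to N_0/H$. Its orbit cocycle is locally constant, and is bounded on each element of $G$.
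\end{thmA}

The closest earlier result is due to Fisher, Nguyen and van Limbeek \cite{FNvL}. They showed that quasi-isometric warped cones come from commensurable actions, provided that the actions are isometric, free and minimal and that the groups satisfy certain algebraic conditions. They named non-isometric actions as a direction for future research. Their proof uses the discrete fundamental group, and none of the surface actions above satisfies their assumptions. For isometric actions, quasi-isometries of warped cones were also known to give quasi-isometries $G\times\Z^{\dim M}\to H\times\Z^{\dim N}$ \cite{dLV,Saw19} and, under further assumptions, a measure equivalence \cite{Das}. Sawicki \cite{Saw19} obtained a conjugacy when the quasi-isometries are induced by one homeomorphism.

Our overall plan is the one described as a heuristic in \cite{FNvL}: separate the manifold directions from the group directions, and then rescale. The first step takes place in a local model, where we adapt methods developed for quasi-isometries of bundles by Farb and Mosher \cite{FM}, by Whyte and Kleiner (see \cite{Mos}), and by Margolis \cite{Mgl}. The main difficulty is the second step. Crossing a level takes about $t$ steps in the manifold, and the bounded errors made at these steps could add up. We attach to a quasi-isometry of groups a cohomological invariant that depends only on a bounded piece of the map, and yet ignores bounded errors. This invariant cannot change along the way, which prevents the errors from accumulating.

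Some hypothesis on the groups is needed, since rigidity fails for abelian groups \cite{Kim}, \cite[Appendix]{Saw19}. However, fundamental groups of closed aspherical manifolds are not pinned, although \cite{FNvL} treats many of them. Our method does not reach the following statement.

\begin{conjA}
Theorem~\ref{thmD} holds whenever $G$ and $H$ are non-elementary hyperbolic groups.
\end{conjA}

\section{Preliminaries}

We write $|g|$ for word length, and groups carry the metric $|g^{-1}g'|$. Two maps are \emph{close} if they are at bounded distance. A \emph{$\lambda$-quasi-isometry} is one whose constants are all at most $\lambda$. A point is \emph{free} if its stabiliser is trivial.

\subsection{Warped metrics}
If the generators act by $L$-Lipschitz maps, then by \cite[Proposition~2.1]{Saw18},
\begin{equation}\label{warp}
\rho\leqslant\min_{g\in G}\big(|g|+t\,d(gx,x')\big)\leqslant\rho L^{\rho},\qquad\text{where }\rho=d^G_t(x,x').
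\end{equation}
For a finite normal subgroup $E\leqslant G$, we metrise $M/E$ as the quotient of the $E$-invariant metric $\max_{e\in E}d(ex,ex')$, which is bi-Lipschitz equivalent to $d$.

\begin{lem}\label{easy}
Let $E\leqslant G$ and $E'\leqslant H$ be finite normal subgroups. If $t_n\asymp s_n$ and a bi-Lipschitz homeomorphism $M/E\to N/E'$ conjugates $G/E$ onto $H/E'$, then $M_{t_n}$ and $N_{s_n}$ are uniformly quasi-isometric.
\end{lem}

\begin{proof}
The metric $d^G_t$ changes by a bounded factor if we change the generating set, or change $td$ by a bounded factor. It remains to see that $M_t\to(M/E)_t$ is a quasi-isometry uniformly in $t$. Warped distances are infima of lengths of chains, and for an $E$-invariant metric every chain in the quotient lifts to a chain of the same length. The fibres have diameter at most $\max_{e\in E}|e|$.
\end{proof}

\subsection{Cohomology with compact supports}

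\begin{defn}[Controlled polyhedron]
A \emph{controlled polyhedron} is a finite-dimensional, locally finite simplicial complex $Y$ with a pseudometric, not necessarily continuous, such that:
\begin{itemize}
\item a subset is bounded if and only if it is relatively compact;
\item for some $b$, every point has a neighbourhood of diameter at most $b$;
\item for every $r$ there is $r'$ such that every set of diameter at most $r$ can be contracted inside a set of diameter at most $r'$.
\end{itemize}
Its \emph{data} are its dimension, $b$, and the function $r\mapsto r'$. A class in $H^*_c(Y)$ is \emph{$r$-supported at $y$} if it lies in the image of $H_c^*(U)\to H^*_c(Y)$ for some open set $U\subseteq B(y,r)$.
\end{defn}

The next lemma is standard, but we need to keep track of constants.

\begin{lem}\label{coh}
A $\lambda$-quasi-isometry $F\colon Y\to Y'$ of controlled polyhedra induces an isomorphism $F^*\colon H^*_c(Y')\to H^*_c(Y)$. This is functorial, is the usual map if $F$ is continuous, and is the same for close maps. For every $r$ there is $R$, depending only on $r$, $\lambda$ and the data, such that for every class $\beta$ that is $r$-supported at $F(y)$:
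\begin{enumerate}[(i)]
\item $F^*\beta$ is $R$-supported at $y$;
\item $F_1^*\beta=F^*\beta$ for every $\lambda$-quasi-isometry $F_1$ that agrees with $F$ on $B(y,R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Subdivide $Y$ so that all simplices have diameter at most $b$. Keep $F$ on the vertices and extend it over the skeleta by the contraction property. This gives a continuous map $\tilde F$ within a controlled distance of $F$, and $\tilde F$ is proper. The same construction on $Y\times[0,1]$ joins any two continuous maps close to $F$ by a homotopy with bounded tracks, which is again proper. So $F^*=\tilde F^*$ is well defined and functorial, and a quasi-inverse of $F$ induces its inverse.

If $\beta$ comes from $U\subseteq B(F(y),r)$, then $F^*\beta$ comes from $\tilde F^{-1}(U)$. This set lies in a ball $B(y,R_1)$ of controlled radius, which proves (i). In (ii), we can make the same choices for $F$ and $F_1$ on all simplices in $B(y,R)$. If $R>R_1+b$, the two continuous maps then have the same preimage of $U$ and agree on it.
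\end{proof}

\subsection{Pinned groups}
A model $K$ of $G$, with its path metric, is a controlled polyhedron. Fix a vertex $o$, and for $p\in K$ choose $g_p\in G$ with $g_po$ nearest to $p$. We use the quasi-isometries $g\mapsto go$ and $p\mapsto g_p$ to pass between $G$ and $K$. Thus a class can be $r$-supported at $g\in G$. If $K'$ is a model of $H$, a quasi-isometry $f\colon G\to H$ induces
\[
f_*=(f^*)^{-1}\colon H^*_c(K)\to H^*_c(K').
\]
For left multiplication by $g$, this is the action of $g$ on $H_c^*(K)$.

Let $V_r(G)$ be the set of classes that are $r$-supported at $1$. It is finite, because its members are represented by simplicial cocycles supported on a fixed finite set of simplices. Every class lies in some $V_r(G)$.

\begin{lem}\label{pin}
Let $G$ be pinned. Then the kernel of $G\acts H^*_c(K)$ is the largest finite normal subgroup $E(G)$. It is the pointwise stabiliser of $V=V_{r_0}(G)$ for some $r_0$. For every $r$, there are only finitely many $g$ at which all members of $V$ are $r$-supported.
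\end{lem}

\begin{proof}
The pointwise stabilisers of the sets $V_r(G)$ decrease and are eventually finite. So they eventually equal the kernel, which is therefore finite. If $e$ lies in a finite normal subgroup, then $|g^{-1}eg|$ is bounded in $g$. Left multiplication by $e$ is thus close to the identity, and $e$ lies in the kernel. Finally, an element $g$ as in the last assertion satisfies $g^{-1}V\subseteq V_r(G)$. There are finitely many maps $V\to V_r(G)$, and each is induced by at most $|E(G)|$ elements.
\end{proof}

\begin{prop}\label{examples}
The following groups are pinned: non-amenable finitely generated virtually free groups, finite-index subgroups of $\GL_m(\Z)$ for $m\geqslant2$, and direct products of two pinned groups.
\end{prop}

\begin{proof}
A group of the first kind has a model $T$ that is a tree with at least three ends. The space $H^1_c(T)$ consists of the locally constant functions $\partial T\to\Z/2\Z$ modulo constants. Choose a vertex $v$ with three infinite branches, and let $A_1,A_2,A_3\subseteq\partial T$ be their sets of ends. An element $g$ fixing the three corresponding classes sends each $A_i$ to itself or to its complement. If $gA_1$ were the complement of $A_1$, then $gA_2\subseteq A_1$, which is impossible. By symmetry $g$ preserves every $A_i$. So it fixes $v$, the median of every triple in $A_1\times A_2\times A_3$.

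For a finite-index subgroup of $\GL_m(\Z)$, take the Borel--Serre bordification as a model. Its cohomology with compact supports is the top reduced homology of the Tits building of $\mathbb Q^m$ \cite{BS}. An element fixing the class of the standard apartment preserves that apartment. It is therefore a signed permutation matrix.

For products, use the K\"unneth formula. Over $\Z/2\Z$, a pair $(g,g')$ fixes a non-zero class $\alpha\otimes\alpha'$ only if $g\alpha=\alpha$ and $g'\alpha'=\alpha'$.
\end{proof}

\section{Quasi-isometries of bundles preserve fibres}

\subsection{Bundles}
The following spaces describe a warped cone near a free point.

\begin{defn}[Bundle]
A \emph{bundle of rank $d\geqslant1$ over $G$} is a set $X=G\times P$ with a metric $\rho$, together with metrics $(d_g)_{g\in G}$ on $P$. The metrics $d_g$ are required to be pairwise bi-Lipschitz equivalent and isometric to the Euclidean metric of $\R^d$. For a fixed $L$ and all $z=(g,u)$ and $z'=(g',u')$, we require
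\begin{equation}\label{bundle}
\rho(z,z')\leqslant|g^{-1}g'|+d_g(u,u')\leqslant\rho(z,z')L^{\rho(z,z')}.
\end{equation}
We write $\pi\colon X\to G$ for the projection.
\end{defn}

\begin{prop}\label{fibres}
Let $X=G\times P$ and $X'=H\times P'$ be bundles of ranks $d\leqslant d'$ over groups with models $K$ and $K'$. Suppose that $G$ is pinned and that $F\colon X\to X'$ is a $\lambda_0$-quasi-isometry. Then $d=d'$ and $H$ is pinned. The maps
\[
f_u\colon G\to H,\qquad f_u(g)=\pi F(g,u)\qquad(u\in P)
\]
are pairwise close $\lambda$-quasi-isometries, where $\lambda$ depends only on $\lambda_0$, $L$, $d$, $d'$ and the two groups with their models.
\end{prop}

\begin{proof}
In this proof, ``near'' means within a distance that depends only on the quantities just listed, and ``supported near'' has the corresponding meaning. Let $\bar F$ be a quasi-inverse of $F$.

Give $Y=K\times P$ the product topology and the pseudometric pulled back by $(p,u)\mapsto(g_p,u)$. By \eqref{bundle}, a ball about $(p,u)$ lies in the product of a ball about $p$ and a Euclidean $d_{g_p}$-ball about $u$, and conversely, with controlled radii. So $Y$ is a controlled polyhedron with uniform data. Define $Y'$ in the same way, and regard $F$ and $\bar F$ as maps between $Y$ and $Y'$.

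The cross product with the generator of $H^d_c(P)$ is an isomorphism $\kappa\colon H^*_c(K)\to H^{*+d}_c(Y)$. It has two properties:
\begin{enumerate}[(a)]
\item if $\alpha$ is supported near $g$, then $\kappa\alpha$ is supported near $(g,u)$ for \emph{every} $u\in P$;
\item if $\kappa\alpha$ is supported near $(g,u)$, then $\alpha$ is supported near $g$.
\end{enumerate}
Property (a) holds because the generator comes from every open ball of $P$. Property (b) holds because $\kappa$ is also an isomorphism $H_c^*(U)\to H^{*+d}_c(U\times P)$ for open $U\subseteq K$, compatibly with extension by zero. The same statements hold for $Y'$.

Fix $(g,u)\in X$ and put $(h,v_0)=F(g,u)$. Let $V$ be as in Lemma~\ref{pin}, and let $\alpha\in V$. By (a), the class $\kappa(g\alpha)$ is supported near $(g,u)$. By Lemma~\ref{coh}, the class $\bar F^*\kappa(g\alpha)$ is supported near $(h,v_0)$. By (b) and (a) for $Y'$, it is supported near $(h,v)$ for every $v\in P'$. Applying $F^*$ and then (b), we find that $g\alpha$ is supported near $\pi\bar F(h,v)$. This holds for all $\alpha\in V$, so Lemma~\ref{pin} gives that
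\begin{equation}\label{oneway}
\pi\bar F(h,v)\text{ is near }g\text{ for every }v\in P'.
\end{equation}

Let $\theta(v)$ be the $P$-coordinate of $\bar F(h,v)$. By \eqref{bundle} and \eqref{oneway}, the map $\theta\colon(P',d_h)\to(P,d_g)$ is a coarse embedding $\R^{d'}\to\R^d$ with uniform control. Piecewise linear interpolation moves it by a uniformly bounded amount and makes it continuous. We claim that it is then onto.

On a large sphere $|v|=R$, the odd map $v\mapsto\theta(v)-\theta(-v)$ has no zero. By the Borsuk--Ulam theorem $d'\leqslant d$. Hence $d'=d$, and this map to $\R^d\smallsetminus\{0\}$ has odd degree. Given $w\in\R^d$, the homotopies
\[
\theta(v)-\theta(-\tau v)\quad\text{and}\quad\theta(v)-(1-\tau)\theta(0)-\tau w\qquad(0\leqslant\tau\leqslant1)
\]
have no zero on the sphere if $R$ is large. So $\theta-w$ has non-zero degree on the sphere, and it vanishes somewhere inside. This proves the claim.

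Thus every point of $\{g\}\times P$ is near $\bar F(\{h\}\times P')$, and so $\pi F(g,u')$ is near $h$ for all $u'\in P$. This shows that the maps $f_u$ are pairwise close. By \eqref{bundle}, both $f_u$ and $\bar f(h)=\pi\bar F(h,v)$, for any fixed $v$, send adjacent elements to elements near each other. They are quasi-inverse, by \eqref{oneway} and by what we have just proved. So $f=f_u$ is a quasi-isometry with uniform constants.

Finally, suppose that $k\in H$ fixes the finite set $f_*V$ pointwise. Then all members of $f_*V$ are supported near $kf(1)$, so all members of $V$ are supported near $\bar f(kf(1))$. By Lemma~\ref{pin}, this leaves finitely many $k$. Hence $H$ is pinned.
\end{proof}

\subsection{Normalised quasi-isometries}
The next lemma selects a preferred left translate of each quasi-isometry. Its point is that properties (ii) and (iii) hold simultaneously.

\begin{lem}\label{normal}
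Let $G$ and $H$ be pinned, and let $\cQ$ be the set of all $\lambda$-quasi-isometries $G\to H$. There are a subset of $\cQ$, whose members we call \emph{normalised}, a radius $R_0$, and a finite set $A\subseteq H$ such that for $f,f'\in\cQ$:
\begin{enumerate}[(i)]
\item the elements $h\in H$ for which $hf$ is normalised form one coset of $E(H)$;
\item if $f$ is normalised and $f'$ is close to $f$, then $f'$ is normalised;
\item if $f$ is normalised and $f'=f$ on $B(1,R_0)$, then $f'$ is normalised;
\item if $f$ is normalised, then $f(1)\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V'=V_{r_0}(H)$ have pointwise stabiliser $E(H)$. By Lemma~\ref{coh}(i), there is $r_1$ such that $f^*(f(1)V')\subseteq V_{r_1}(G)$ for all $f\in\cQ$. Let
\[
J(f)\colon V_{r_1}(G)\to H^*_c(K')
\]
be the restriction of $f_*$. Then $J(hf)=hJ(f)$. The image of $J(f)$ contains $f(1)V'$, so the stabiliser of $J(f)$ in $H$ is exactly $E(H)$. Choose one representative of each $H$-orbit in $J(\cQ)$, and call $f$ normalised if $J(f)$ is a representative. This gives (i) and (ii).

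For $\alpha\in V_{r_1}(G)$, the class $\beta=f_*\alpha$ is $r_2$-supported at $f(1)$, with $r_2$ independent of $f$. If $f'=f$ on a large enough ball $B(1,R_0)$, then $f'^*\beta=f^*\beta=\alpha$ by Lemma~\ref{coh}(ii). Hence $J(f')=J(f)$, which gives (iii).

The maps $f\in\cQ$ with $f(1)=1$ have finitely many restrictions to $B(1,R_0)$. So (iv) follows from (i) and (iii).
\end{proof}

\section{From quasi-isometries to orbit equivalence}\label{sec:oe}

In this section we prove Theorem~\ref{thmF}. Let $F_n\colon M_{t_n}\to N_{s_n}$ be uniform quasi-isometries with uniform quasi-inverses $\bar F_n$. We may assume that $M$ and $N$ are Riemannian, of dimensions $d$ and $d'$. If both groups are pinned, we may exchange the actions. So we assume that $G$ is pinned and $d\leqslant d'$; after Lemma~\ref{base}, the situation will be symmetric.

Limits in $n$ are taken along a fixed non-principal ultrafilter, and ``almost all $n$'' refers to this ultrafilter. We will often use the following consequence of \eqref{warp}, in either manifold:
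\begin{equation}\label{limits}
\text{if }d^G_{t_n}(x_n,x_n')\leqslant r,\text{ then }\lim x'_n=g\lim x_n\text{ for some }g\text{ with }|g|\leqslant rL^r.
\end{equation}

\subsection{Limit pairs}
Let $Z\subseteq M\times N$ be the set of all limits of sequences $(x_n,F_n(x_n))$. It is closed, being the zero set of the limit of the distance functions to the graphs of the $F_n$.

\begin{lem}\label{count}
We have $t_n^d\asymp s_n^{d'}$. There is a probability measure $\nu$ on $Z$ whose first marginal lies between two positive multiples of $\vol_M$, and whose second marginal is at most a multiple of $\vol_N$. In particular, both coordinates of $\nu$-almost every pair are free.
\end{lem}

\begin{proof}
Let $\Lambda_n\subseteq M$ be a maximal $1/t_n$-separated set, so that $|\Lambda_n|\asymp t_n^d$. By \eqref{warp}, a ball of bounded radius in $M_{t_n}$ contains boundedly many points of $\Lambda_n$. Hence $F_n$ sends boundedly many points of $\Lambda_n$ into any Riemannian ball of radius $1/s_n$. For $B\subseteq N$ with $2/s_n$-neighbourhood $B^+$, it follows that
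\[
|\Lambda_n\cap F_n^{-1}(B)|\leqslant C s_n^{d'}\vol(B^+).
\]
Taking $B=N$, and then exchanging $M$ and $N$, gives $t_n^d\asymp s_n^{d'}$. Let $\nu$ be the weak limit of the uniform probability measures on $\{(x,F_n(x)):x\in\Lambda_n\}$. It is supported on $Z$. The bounds on its marginals follow from the choice of $\Lambda_n$ and the displayed inequality.
\end{proof}

\begin{defn}[Base map]
Let $x\in M$ and $y\in N$ be free, and let $x_n\to x$ satisfy $\lim F_n(x_n)\in Hy$. By \eqref{limits}, there is a unique map $f\colon G\to H$ with
\[
\lim F_n(g^{-1}x_n)=f(g)^{-1}y\qquad(g\in G).
\]
We call it the \emph{base map} of $(x_n)$ relative to $y$. The base map relative to $hy$ is $hf$.
\end{defn}

\begin{lem}\label{base}
We have $d=d'$ and $t_n\asymp s_n$, and $H$ is pinned. There is $\lambda$ such that all base maps are $\lambda$-quasi-isometries. If $t_nd(x_n,x'_n)$ is bounded, then the base maps of $(x_n)$ and $(x'_n)$ relative to $y$ are close.
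\end{lem}

\begin{proof}
By Lemma~\ref{count}, base maps exist. Take $(x_n)$ as in the definition. We may assume that $y=\lim F_n(x_n)$.

Let $X$ be the ultralimit of the pointed spaces $(M_{t_n},x_n)$, and let $P$ be the ultralimit of $(M,t_nd,x_n)$. For $u=[u_n]$ and $u'=[u_n']$ in $P$, put
\[
d_g(u,u')=\lim t_nd(g^{-1}u_n,g^{-1}u_n').
\]
Then $(P,d_g)$ is isometric to the ultralimit of $(M,t_nd,g^{-1}x_n)$, which is $\R^d$. The metrics $d_g$ are pairwise bi-Lipschitz equivalent. By \eqref{warp}, every point of $X$ has the form $[g^{-1}u_n]$ with $g\in G$ and $u\in P$. The pair $(g,u)$ is unique, since $\lim g^{-1}u_n=g^{-1}x$ and $x$ is free. For the same reason, when \eqref{warp} is applied to $g'^{-1}u'_n$ and $g^{-1}u_n$, the minimising element is $g^{-1}g'$ for almost all $n$. This gives \eqref{bundle}, so $X=G\times P$ is a bundle.

Likewise, the ultralimit $X'$ of $(N_{s_n},F_n(x_n))$ is a bundle of rank $d'$ over $H$. After a choice of representatives, the maps $F_n$ induce a quasi-isometry $F\colon X\to X'$ with the same constants. Up to a uniformly bounded error, the base maps of $(x_n)$ and $(x'_n)$ are the maps $f_u$ of Proposition~\ref{fibres} for $u=[x_n]$ and $u=[x_n']$. That proposition and Lemma~\ref{count} now give all the assertions.
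\end{proof}

\subsection{Straightening on a macroscopic ball}
Apply Lemma~\ref{normal} with this $\lambda$. We call a pair $(x,y)$ of free points \emph{matched} if some sequence $x_n\to x$ has a normalised base map relative to $y$. We say that such a sequence \emph{matches} $x$ with $y$.

\begin{prop}\label{straight}
There is a constant $C$ with the following property. For every matched pair $(x,y)$, there are $\eps>0$ and a $C$-Lipschitz map $\varphi\colon B(x,\eps)\to N$ with $\varphi(x)=y$ such that for every $z\in B(x,\eps)$ and every sequence $z_n\to z$:
\begin{enumerate}[(i)]
\item $\lim F_n(z_n)\in A^{-1}\varphi(z)$;
\item if $z$ and $\varphi(z)$ are free, then $(z_n)$ matches $z$ with $\varphi(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(x_n)$ match $x$ with $y$. By \eqref{warp}, there is a constant $\sigma$ such that whenever $d(z,z')\leqslant1/t_n$, some $k\in H$ with $|k|\leqslant\sigma$ satisfies $d(kF_n(z),F_n(z'))\leqslant\sigma/s_n$. Let $C_1$ be $\sigma$ times the largest Lipschitz constant of an element of $A$.

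A \emph{pattern} is the restriction to $B(1,R_0)$ of a normalised map. There are finitely many patterns. Choose $R_1$ such that $|f(g)|\leqslant R_1$ whenever $f\in\cQ$, $f(1)\in A$ and $|g|\leqslant R_0$. Since $y$ is free, there is a closed ball $D$ of positive radius about $y$ whose translates $k^{-1}D$ with $|k|\leqslant R_1$ are pairwise disjoint.

Call $z\in M$ \emph{$n$-good} if there is a pattern $p$ with
\[
F_n(g^{-1}z)\in p(g)^{-1}D\qquad\text{for all }|g|\leqslant R_0.
\]
This pattern is unique, and we put $\varphi_n(z)=p(1)F_n(z)\in D$. The point $x_n$ is $n$-good for almost all $n$, and $\varphi_n(x_n)\to y$.

We record the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $z_n$ is $n$-good for almost all $n$, and that $z=\lim z_n$ and $w=\lim\varphi_n(z_n)$ are free. Then $(z_n)$ matches $z$ with $w$.
\end{itemize}
Indeed, almost all $z_n$ have the same pattern $p$. So the base map $f$ relative to $w$ is defined, and $f(1)=p(1)\in A$. For $|g|\leqslant R_0$, the point $f(g)^{-1}w$ lies in both $f(g)^{-1}D$ and $p(g)^{-1}D$. Hence $f(g)=p(g)$, and $f$ is normalised by Lemma~\ref{normal}(iii).

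Call $z$ \emph{$n$-regular} if every $z'$ with $d(z,z')\leqslant 1/t_n$, including $z$ itself, is $n$-good and satisfies
\begin{equation}\label{step}
d(\varphi_n(z),\varphi_n(z'))\leqslant C_1/s_n.
\end{equation}
Let $m_n$ be the least integer $m\geqslant0$ such that some point within $m/t_n$ of $x_n$ is not $n$-regular. Put $m_n=\infty$ if there is no such point. We claim that $\lim m_n/t_n>0$.

Suppose not, and let $z_n$ be a point within $m_n/t_n$ of $x_n$ that is not $n$-regular. Divide a shortest path from $x_n$ to $z_n$ into $m_n$ equal steps. All division points other than the last are $n$-regular. Therefore $z_n$ is $n$-good, and
\[
d(\varphi_n(z_n),\varphi_n(x_n))\leqslant C_1m_n/s_n.
\]
As $t_n\asymp s_n$, we get $z_n\to x$ and $\varphi_n(z_n)\to y$. By $(*)$, the base map $f$ of $(z_n)$ relative to $y$ is normalised.

Let $z_n'$ be a point within $1/t_n$ of $z_n$ at which regularity fails, and let $f'$ be the base map of $(z_n')$ relative to $y$. By Lemma~\ref{base}, $f'$ is close to $f$. By Lemma~\ref{normal}(ii), it is normalised. Hence, for almost all $n$, the point $z_n'$ is $n$-good, with pattern the restriction of $f'$.

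It remains to check \eqref{step}. There is a single $k$ with $d(kF_n(z_n),F_n(z_n'))\leqslant\sigma/s_n$ for almost all $n$. In the limit $kf(1)^{-1}y=f'(1)^{-1}y$, so $f'(1)k=f(1)$. Applying $f'(1)\in A$ to the inequality gives \eqref{step} for $z_n$ and $z_n'$. This contradicts the choice of $z'_n$ and proves the claim.

Choose $\eps>0$ with $4\eps<\lim m_n/t_n$. For almost all $n$, all points of $B(x,2\eps)$ are $n$-regular. Summing \eqref{step} along shortest paths gives
\[
d(\varphi_n(z),\varphi_n(z'))\leqslant\frac{C_1}{s_n}\big(t_nd(z,z')+1\big)\qquad(z,z'\in B(x,\eps)).
\]
So on the open ball $B(x,\eps)$, the map $\varphi=\lim\varphi_n$ is Lipschitz with constant $C=C_1\sup_n t_n/s_n$. Moreover, $\varphi_n(z_n)\to\varphi(z)$ whenever $z_n\to z$. This gives $\varphi(x)=y$ and (i). Assertion (ii) follows from $(*)$.
\end{proof}

\subsection{The orbit equivalence}
Write $\bar G=G/E(G)$ and $\bar M=M/E(G)$, and similarly $\bar H$ and $\bar N$. A point of $\bar N$ is free for $\bar H$ exactly when its preimages are free for $H$.

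Let $M_0$ be the set of free points $x\in M$ such that $(x,y)\in Z$ for some free $y$. By Lemma~\ref{normal}(i), every $x\in M_0$ is matched with some $y$. By Proposition~\ref{straight}(ii), \emph{every} sequence converging to $x$ then matches $x$ with $y$. So Lemma~\ref{normal}(i) shows that the image of $y$ in $\bar N$ depends only on $x$. We denote this image by $\Phi(x)$. The maps $\bar F_n$ define $N_0\subseteq N$ and $\Psi\colon N_0\to\bar M$ in the same way.

\begin{thm}\label{oe}
The set $M_0$ is $G$-invariant, Borel and of full measure, and $\Phi\colon M_0\to\bar N$ has the following properties for some constant $C$.
\begin{enumerate}[(i)]
\item Every $x\in M_0$ has an open neighbourhood $U_x$ and a $C$-bi-Lipschitz open embedding $\varphi_x\colon U_x\to N$ that lifts $\Phi$ on $M_0\cap U_x$. A point $z\in U_x$ lies in $M_0$ if and only if $z$ and $\varphi_x(z)$ are free.
\item There is a cocycle $c\colon G\times M_0\to\bar H$ with $\Phi(gx)=c(g,x)\Phi(x)$. Each $c(g,\cdot)$ is locally constant, takes finitely many values, and is trivial if $g\in E(G)$. The maps $g\mapsto c(g^{-1},x)^{-1}$ are quasi-isometries $G\to\bar H$, uniformly in $x$.
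\item If $x,x'\in M_0$, $h\in\bar H$, and the set $\{c(g,x')\,h\,c(g,x)^{-1}:g\in G\}$ is finite, then $h=1$.
\item The preimage under $\Phi$ of a ball of radius $r$ has volume at most $Cr^d$.
\item If $x_j\in M_0$ converge to a free point $x$, and $\Phi(x_j)$ converge to a free point, then $x\in M_0$.
\item We have $\Phi(M_0)\subseteq N_0/E(H)$. There is a locally constant map $\gamma\colon M_0\to\bar G$ such that $\Psi\Phi(x)$ is the image of $\gamma(x)x$ in $\bar M$.
\end{enumerate}
The same statements hold for $\Psi$.
\end{thm}

Together with Lemma~\ref{base}, this theorem implies Theorem~\ref{thmF}.

\begin{proof}
Invariance of $M_0$ follows from \eqref{limits}. Let $\varphi_x$ be the map given by Proposition~\ref{straight} for a matched pair $(x,y)$. That proposition gives all of (i) except the lower Lipschitz bound and openness. In particular, $M_0$ is Borel and $\Phi$ is continuous on it. By Lemma~\ref{count}, $M_0$ has full measure.

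By Proposition~\ref{straight}(i), if $(x,y')\in Z$ and $x\in M_0$, then $y'\in A^{-1}y$ for a lift $y$ of $\Phi(x)$. So (iv) follows from the bounds on the marginals of $\nu$, and (v) follows since $Z$ is closed.

For (ii), let $(x_n)$ match $x$ with $y$, and let $f_x$ be the base map. The base map of $(gx_n)$ relative to $y$ is $k\mapsto f_x(g^{-1}k)$. If $h$ normalises this map, then $\Phi(gx)=h\Phi(x)$ and $hf_x(g^{-1})\in A$. Thus, modulo $E(H)$,
\begin{equation}\label{cocycle}
c(g,x)\in A\,f_x(g^{-1})^{-1}.
\end{equation}
This gives the finiteness and the quasi-isometry statements. The cocycle identity holds because $\Phi(x)$ is free. The finitely many level sets of $c(g,\cdot)$ are closed in $M_0$ by continuity of $\Phi$, so they are also open. If $g\in E(G)$, then $k\mapsto f_x(g^{-1}k)$ is close to $f_x$. It is therefore normalised, and $c(g,x)=1$.

In the situation of (iii), formula \eqref{cocycle} shows that $\tilde hf_x$ is close to $f_{x'}$, where $\tilde h\in H$ is a lift of $h$. So $f_x$ and $\tilde hf_x$ are both normalised, and $\tilde h\in E(H)$.

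It remains to prove (vi) and to complete (i). Choose $a\in A$ with $aF_n(x_n)\to y$. The points $\bar F_n(aF_n(x_n))$ stay at bounded warped distance from $x_n$, so their limit lies in $Gx$. Hence $y\in N_0$. Let $\psi_y$ be the corresponding $C$-Lipschitz local lift of $\Psi$, and let $A'\subseteq G$ be the counterpart of $A$.

For $z$ near $x$, choose $a\in A$ with $aF_n(z)\to\varphi_x(z)$. By Proposition~\ref{straight}(i), the limit of $\bar F_n(aF_n(z))$ lies in $A'^{-1}\psi_y\varphi_x(z)$. By \eqref{limits}, it also equals $kz$ for some $k$ of uniformly bounded length. So $\psi_y\varphi_x(z)\in Bz$ for a finite set $B\subseteq G$ independent of $x$ and $z$. Since $x$ is free and $\psi_y\varphi_x$ is continuous, a single element of $B$ works on a neighbourhood $U_x$ of $x$. This proves (vi) and shows that $\varphi_x$ is bi-Lipschitz on $U_x$ with a uniform constant. It is open by invariance of domain.
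\end{proof}

\begin{lem}\label{criterion}
Suppose that $\Phi$ and $\Psi$ are Lipschitz. Suppose also that $\gamma$, the functions $c(g,\cdot)$, and their counterparts for $\Psi$ are constant. Then $\Phi$ induces a bi-Lipschitz homeomorphism $\bar M\to\bar N$ that conjugates $\bar G$ onto $\bar H$.
\end{lem}

\begin{proof}
Since $M_0$ and $N_0$ are dense, the two maps extend to Lipschitz maps between $\bar M$ and $\bar N$. The compositions $\Psi\Phi$ and $\Phi\Psi$ are elements of $\bar G$ and $\bar H$. So $\Phi$ is a bijection with Lipschitz inverse $\gamma^{-1}\Psi$. Constancy of the cocycles gives $\Phi\bar G\Phi^{-1}\subseteq\bar H$ and $\Psi\bar H\Psi^{-1}\subseteq\bar G$. The second inclusion is equivalent to $\Phi^{-1}\bar H\Phi\subseteq\bar G$.
\end{proof}

\section{Actions with small fixed sets are determined by their warped cones}

We keep the notation of Section~\ref{sec:oe} and assume that both actions have small fixed sets. Identify an open subset of $M$ with a Euclidean ball $B\subseteq\R^d$ by a bi-Lipschitz chart. By a \emph{line} we mean a non-empty intersection of $B$ with a straight line.

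\begin{lem}\label{lines}
In every direction, almost every line is contained in $M_0$.
\end{lem}

\begin{proof}
Fix a direction, and cover $M_0$ by countably many of the sets $U_x$. The sets $\Fix(g)$ and $\varphi_x^{-1}(\Fix(h))$, for $g\neq 1$ and $h\ne1$, have $(d-1)$-dimensional Hausdorff measure zero. So almost every line $\ell$ avoids all of them. Almost every line also meets $M_0$. For a line with these properties, Theorem~\ref{oe}(i) shows that $\ell\cap M_0$ is non-empty and open in $\ell$, and that $\Phi$ is $C$-Lipschitz on each of its components, with a uniform $C$.

Suppose that $\ell\not\subseteq M_0$. Then some component has an endpoint $z\in B$. The point $z$ is free, and $\Phi$ has a limit at $z$ along the component. By Theorem~\ref{oe}(v), this limit lies in the image $\Theta\subseteq\bar N$ of $\Fix(h)$ for some $h\ne1$.

Fix $h$ and $\delta>0$. It suffices to show that the lines for which this happens with a component longer than $\delta$ form a null set. Given $\eta>0$, cover $\Theta$ by balls $B(y_i,r_i)$ with $r_i<\delta$ and $\sum_i r_i^{d-1}<\eta$. If the limit lies in $B(y_i,r_i)$, then $\ell$ meets $\Phi^{-1}(B(y_i,(C+1)r_i))$ in a set of length at least $r_i$. By Fubini's theorem and Theorem~\ref{oe}(iv), the lines in question have outer measure at most
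\[
\sum_i r_i^{-1}\vol\Phi^{-1}\big(B(y_i,(C+1)r_i)\big)\leqslant C'\sum_i r_i^{d-1}<C'\eta.
\]
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
One implication is Lemma~\ref{easy}. For the other, let $z,z'\in B\cap M_0$. By Lemma~\ref{lines}, there are arbitrarily small vectors $v$ with $[z+v,z'+v]\subseteq M_0$. On such a segment, $\Phi$ is $C$-Lipschitz and every locally constant function on $M_0$ is constant. Letting $v\to0$, we obtain $d(\Phi(z),\Phi(z'))\leqslant C|z-z'|$. We also see that every locally constant function on $M_0$ takes the same value at $z$ and $z'$.

Finitely many charts cover the connected manifold $M$, and $M_0$ is dense. Hence $\Phi$ is Lipschitz, and $\gamma$ and all $c(g,\cdot)$ are constant. The same holds for $\Psi$, so Lemma~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corE}]
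Dense free subgroups of $\SO(3)$ are non-abelian, hence pinned. A non-trivial rotation has two fixed points. So if the warped cones have uniformly quasi-isometric levels, Theorem~\ref{thmD} gives a homeomorphism of $\mathbb S^2$ conjugating $G$ onto $H$. It also conjugates their closures in the homeomorphism group. It thus induces a continuous automorphism of $\SO(3)$ that sends $G$ to $H$, and such an automorphism is inner. The converse follows from Lemma~\ref{easy}.
\end{proof}

\begin{ex}\label{flip}
The map $a_2(x,y)=(x+2y,y)$ of $\T^2$ fixes the circles $y=0$ and $y=\frac12$. Let $a'$ be equal to $a_2$ on one of the two complementary annuli and to $a_2^{-1}$ on the other. This is an area-preserving bi-Lipschitz homeomorphism with
\[
\{a'z,a'^{-1}z\}=\{a_2z,a_2^{-1}z\}\qquad\text{for all }z\in\T^2.
\]
Hence $\langle a',b_2\rangle$ and $\langle a_2,b_2\rangle$ have identical warped metrics and identical unlabelled orbit graphs. Almost all these graphs are $4$-regular trees, so both groups are free and both actions are admissible. However, $a'$ acts trivially on $H_1(\T^2;\Z)$, while $\langle a_2,b_2\rangle$ acts faithfully on it. The actions are therefore not even topologically conjugate.
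\end{ex}

\section{The classification of origami expanders}

\subsection{Affine actions}
Let $G\acts\Sigma$ be as in Theorem~\ref{thmA}. For $g\in G$, write $Dg$ for the class of its derivative in $\PGL_2(\R)$, the isometry group of the hyperbolic plane $\mathbb H^2$. The kernel of $D$ is finite, and $\Gamma=D(G)$ is discrete and not cocompact \cite[Section~2]{Vee}. As $G$ is non-amenable, $\Gamma$ is non-elementary, so it has no non-trivial finite normal subgroup. Thus $E(G)=\ker D$ and $\bar G\cong\Gamma$. The group $G$ is virtually free, hence pinned.

The flat metric of $\Sigma$ is bi-Lipschitz equivalent to a Riemannian one, and a non-trivial affine map has a fixed set of measure zero. So the action is admissible. We will use that an affine homeomorphism with hyperbolic derivative is Anosov or pseudo-Anosov, and hence ergodic for the area \cite[Expos\'e~10]{FLP}.

Away from finitely many points, $\bar\Sigma=\Sigma/E(G)$ has flat charts with transition maps $z\mapsto\pm z+v$. A homeomorphism between two such surfaces is \emph{affine} if, away from finitely many points, its derivative is $\pm A_0$ for one invertible matrix $A_0$. Such a map is bi-Lipschitz and preserves cone angles.

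Fix a point $i\in\mathbb H^2$. The second case of the next lemma is an easy instance of the way horoballs are used by Schwartz \cite{Sch}.

\begin{lem}\label{discrete}
Let $B_j\to1$ in $\PGL_2(\R)$, and suppose that the Hausdorff distances between $B_j\Gamma i$ and $\Gamma i$ are at most $C$. Then $B_j=1$ for all large $j$.
\end{lem}

\begin{proof}
It suffices to find three boundary points that are fixed by $B_j$ for large $j$.

Suppose first that the limit set of $\Gamma$ is not the whole circle. Each $B_j$ preserves the limit set, so it permutes the complementary intervals, of which there are infinitely many. For large $j$, it preserves the orientation and sends two given intervals to intervals that meet them. It therefore fixes their endpoints.

Otherwise, $\Gamma$ is a non-cocompact lattice, because it is finitely generated. There is a $\Gamma$-invariant family of disjoint open horoballs $O_\xi$, centred at the parabolic points $\xi$, whose complement lies within some distance $R$ of $\Gamma i$. Fix $\xi$, and choose a horoball $O\subseteq O_\xi$ at distance greater than $R+C$ from $\Gamma i$. Then $B_jO$ is at distance greater than $R$ from $\Gamma i$. Being connected, it lies in a single horoball of the family. For large $j$ it meets $O_\xi$, so $B_jO\subseteq O_\xi$. Nested horoballs have the same centre, and so $B_j\xi=\xi$. Apply this to three parabolic points.
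\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Lemma~\ref{easy} shows that (ii) implies (i). Assume (i). Lemma~\ref{base} gives $t_n\asymp s_n$. Let $M_0\subseteq\Sigma$, $\Phi$ and $c$ be as in Theorem~\ref{oe}, and identify $\bar H$ with $\Gamma'=D(H)$.

By Rademacher's theorem, the local lifts $\varphi_x$ are differentiable almost everywhere. Their derivatives and the inverses of these have norm at most $C$. They define a measurable map $\Delta$ with values in a compact subset of $\PGL_2(\R)$. On an invariant subset of $M_0$ of full measure, the chain rule gives
\begin{equation}\label{chain}
\Delta(gx)\,Dg=c(g,x)\,\Delta(x)\qquad(g\in G).
\end{equation}

We first show that $\Delta$ is constant almost everywhere. By \eqref{chain}, the point $\Delta(x)Dg^{-1}i$ is at uniformly bounded distance from $c(g,x)^{-1}i$. By Theorem~\ref{oe}(ii), the elements $c(g,x)^{-1}$ are coarsely dense in $\Gamma'$, uniformly in $x$. Hence the Hausdorff distance between $\Delta(x)\Gamma i$ and $\Gamma'i$ is uniformly bounded. If $\Delta$ took infinitely many values, there would be a convergent sequence $\Delta_j$ of distinct values. The elements $B_j=\Delta_j^{-1}\Delta_{j+1}$ would then contradict Lemma~\ref{discrete}. So $\Delta$ takes finitely many values.

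By \eqref{chain}, we have $\Gamma'\Delta(gx)=\Gamma'\Delta(x)Dg^{-1}$. Thus $G$ permutes the finitely many cosets $\Gamma'\Delta(x)$. Some element with hyperbolic derivative fixes them all. By its ergodicity, the coset $\Gamma'\Delta(x)$ is the same for almost all $x$. For two such points $x$ and $x'$, put $h=\Delta(x')\Delta(x)^{-1}\in\Gamma'$. Then \eqref{chain} gives
\[
c(g,x')\,h\,c(g,x)^{-1}=\Delta(gx')\Delta(gx)^{-1},
\]
which takes finitely many values as $g$ varies. By Theorem~\ref{oe}(iii), $h=1$. So $\Delta$ is almost everywhere equal to the class of one matrix $A_0$.

By \eqref{chain}, each $c(g,\cdot)$ is constant almost everywhere. Being locally constant, it is constant on $M_0$; write $c(g)$ for its value. The same argument applies to $\Psi$. Differentiating the identity in Theorem~\ref{oe}(vi) shows that $\gamma$ is constant too, and likewise its counterpart for $\Psi$.

Next we show that $\Phi$ is Lipschitz, by a version of the Hopf argument. Choose a small open disc $U\subseteq U_x$, for some $x\in M_0$, such that $U$ and $\varphi_x(U)$ avoid the cone points and the points fixed by non-trivial elements of $E(G)$ and $E(H)$. On $gU$, the map $c(g)\varphi_xg^{-1}$ to $\Sigma'/E(H)$ is a locally Lipschitz extension of $\Phi$. These extensions agree on overlaps, since $M_0$ is dense. So $\Phi$ extends to the open set $W=\bigcup_{g}gU$. The derivative of the extension has norm at most $C$ almost everywhere, so the extension is $C$-Lipschitz along every segment in $W$.

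Let $g\in G$ have hyperbolic derivative. Let $\Pi\subseteq\Sigma$ be an embedded parallelogram without cone points, with sides parallel to the eigendirections of $g$. By ergodicity, almost every backward orbit of $g$ enters a smaller concentric disc of $U$ infinitely often. If a segment in the expanding direction contains a point with such an orbit, then some $g^{-m}$ maps the whole segment into $U$. Hence almost every segment crossing $\Pi$ in the expanding direction lies in $W$. Replacing $g$ by $g^{-1}$ gives the same for the contracting direction.

Almost every pair of points of $\Pi$ is therefore joined in $W$ by two segments parallel to the sides. By continuity, $\Phi$ is Lipschitz on $\Pi\cap M_0$, with a constant that depends only on $C$ and the angle between the eigendirections. Distances in $\Sigma$ can be approximated by paths that avoid the cone points, so $\Phi$ is Lipschitz on $M_0$. The same holds for $\Psi$.

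By Lemma~\ref{criterion}, $\Phi$ induces a bi-Lipschitz conjugacy $\Sigma/E(G)\to\Sigma'/E(H)$. In flat charts, the derivative of the Lipschitz map $A_0^{-1}\Phi$ is almost everywhere a real multiple of the identity. By Weyl's lemma this map is holomorphic. Its derivative is real, hence locally constant. The complement of a finite set in the surface is connected, so $\Phi$ is affine.
\end{proof}

\subsection{Origami expanders and Margulis expanders}

\begin{proof}[Proof of Corollary~\ref{corB}]
The groups are torsion-free, so Theorem~\ref{thmA} gives an affine conjugacy $\Sigma\to\Sigma'$. Its derivative conjugates $\langle a_k,b_k\rangle$ onto $\langle a_{k'},b_{k'}\rangle$. Every element of $\langle a_k,b_k\rangle$ is congruent to the identity modulo $k$ and has determinant $1$, so its trace is congruent to $2$ modulo $k^2$. The elements $a_kb_k^{\pm1}$ have traces $2\pm k^2$. Hence the least absolute value greater than $2$ of a trace is $6$ for $k=2$, and $k^2-2$ for $k\geqslant3$. This number determines $k$.
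\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The points of $\T^2$ with coordinates in $\frac1n\Z$ form a $\Gamma$-invariant $1/n$-dense set. By \eqref{warp}, their inclusion is a coarse equivalence from $\mathcal M_n(\Gamma)$ to the level $n$ of $\cO_\Gamma\T^2$, uniformly in $n$. Both families are uniformly quasi-geodesic, so these maps are uniform quasi-isometries. If $\Gamma$ and $\Gamma'$ are conjugate, Lemma~\ref{easy} now gives the conclusion.

Conversely, suppose that there are uniformly quasi-isometric subsequences. We have $E(\Gamma)=\Gamma\cap\{\pm I\}$, and Theorem~\ref{thmA} gives an affine conjugacy $\T^2/E(\Gamma)\to\T^2/E(\Gamma')$. Each quotient is a torus or a sphere, so $-I$ belongs to both groups or to neither. If it belongs to both, the conjugacy permutes the four cone points of angle $\pi$, and so lifts to $\T^2$. In either case an affine homeomorphism of $\T^2$ conjugates $\Gamma$ onto $\Gamma'$. Its linear part lies in $\GL_2(\Z)$ and does the same.
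\end{proof}

\end{document}
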